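\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Tight bounds for fully persistent\\ predecessor search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fully persistent predecessor search}
\institute{}

\maketitle
\begin{abstract}
We consider predecessor search in a fully persistent set of integers from $\{0,\ldots,U-1\}$, where every version created so far can be both queried and updated. Dietz and Raman asked in 1991 whether van Emde Boas trees can be made persistent at no asymptotic cost. Chan~\cite{Chan} showed that they can if only the newest version is ever updated. For full persistence, the general simulation of Dietz~\cite{Dietz} gives $\Oh(\log\log U\log\log n)$ time after $n$ updates.

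We remove the extra factor. Our structure answers queries in $\Oh(\log\log U)$ worst-case time, performs updates in $\Oh(\log\log U)$ expected amortized time, and takes $\Oh(n)$ expected space. More generally, an operation on a version with $s\leq U/2$ keys takes asymptotically the same expected amortized time as in an optimal structure that stores $s$ keys and remembers no history. This holds for every key length and word size.
\end{abstract}

\section{Introduction}

Backtracking and version control call for data structures that remember their past. A structure is \emph{partially persistent} if all of its versions can be queried and the newest one can be updated. It is \emph{fully persistent} if any version can be updated, so that the versions form a tree~\cite{DSST}. We study the most basic query on an ordered set, which is finding the predecessor. For \emph{ephemeral} structures, which keep only the current version, this problem is well understood on the word RAM. Van Emde Boas trees~\cite{vEB} take $\Oh(\log\log U)$ time for keys from $\{0,\ldots,U-1\}$, hashing brings their space down to linear~\cite{Willard}, and fusion trees~\cite{FW} are faster when the words are long. P\u{a}tra\c{s}cu and Thorup~\cite{PT14} determined the optimal expected time for all values of the parameters.

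Driscoll \emph{et al.}~\cite{DSST} gave fully persistent search trees with logarithmic time and constant space per update. Then Dietz~\cite{Dietz} showed how to make an array fully persistent with $\Oh(\log\log n)$ time per access, where $n$ is the number of updates, and Kopelowitz~\cite{Kopelowitz} removed the amortization from this bound. Keeping a van Emde Boas tree in such an array gives $\Oh(\log\log U\log\log n)$ time per operation. Dietz and Raman~\cite{DR} asked whether the slowdown is necessary. Twenty years later Chan~\cite{Chan} achieved $\Oh(\log\log U)$ expected query time and expected amortized update time for partial persistence, in linear space. His static point location structure also handles a version tree that is known in advance, because an Euler tour turns the tree into a single timeline. When the tree grows online, new versions appear in the middle of this timeline. Allowing arbitrary changes there, in polylogarithmic time, forces the query time up to $\Omega(\frac{\log n}{\log\log n})$~\cite{AHR}. To our knowledge, the question has remained open for full persistence.

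We answer it in two steps. Section~\ref{section:algorithm} gives a structure with fast queries, but with updates that take time and space polynomial in the word size. Section~\ref{section:algorithm2} makes the updates as fast as the queries and the space linear. The time of an operation then depends on the size of the accessed version and not on the length of the history. Besides $\Oh(\log\log U)$, we obtain the whole trade-off of P\u{a}tra\c{s}cu and Thorup for sets that fill at most half of the universe, and so the result is tight (Section~\ref{section:lower bound}). This goes beyond the bound of~\cite{Chan} even for partial persistence.

The plan comes from the work of Gawrychowski~\cite{Gawrychowski} on dispatching binary methods. The core of that paper is a search among the keys on a root path of a static version tree, in $\Oh(\frac{\log n}{\log\log n})$ time after linear preprocessing. Its idea is to build an expensive persistent structure for only a sparse sample of the keys, and to search between the samples with constant-time structures for small sets. We keep this division of work, but both parts have to be replaced, as our tree grows and keys can be deleted. For the sample we treat a query as a pair of root paths in two trees, as in binary dispatching, and search on both paths at once. Probing pairs of levels by hashing is known from packet classification~\cite{SSV,WSV}, where it takes a squared logarithm of the height for conflict-free filters. We need a single logarithm. To get it we use the observation of de Berg \emph{et al.}~\cite{BKS} and Chan~\cite{Chan} that disjoint rectangles cannot cross a cell in both directions, and we combine it with a rule for choosing the next probe that lets us store nonempty cells only. The search between the samples uses random levels as in skip lists~\cite{Pugh}, and a refinement of the array of Dietz.

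\section{Preliminaries}

Let $U=2^{\ell}$. We maintain a \emph{version tree} in which every vertex $v$ represents a set $S_v\subseteq\{0,\ldots,U-1\}$. Initially there is one version, and its set is empty. An \emph{update} takes a version $u$ and a key $k$ and creates a child of $u$, whose set is $S_u$ with $k$ inserted or deleted. We identify the update with the new edge. A \emph{query} takes $v$ and $q$ and returns the largest key of $S_v$ that is at most $q$, or $-1$ if there is none. An update that would not change the set can be detected with a query and skipped, so we assume that there are no such updates. Successors are handled by a symmetric copy of the structure.

We use the word RAM with multiplication, random bits and word size $w\geq\max\{\ell,\log n,8\}$, where $n$ is the total number of updates. Words longer by a constant factor can be simulated in constant time. The answers do not depend on our random bits, so neither does the sequence of operations, even if it is chosen based on earlier answers. We write $\log x$ for $\log_2\max\{x,2\}$ and put
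$$\lambda(N)=\log\frac{\log N}{\log w}.$$

Our hash tables have linear size, constant worst-case lookup time and constant expected amortized update time~\cite{DKM}. We can insert into a list in constant amortized time and compare the positions of two of its elements in constant worst-case time~\cite{DS}. For small sets we use the following.

\begin{lemma}[dynamic fusion trees~\cite{PT14}]\label{lemma:fusion}
A set of $w^{\Oh(1)}$ words can be maintained in linear space, with predecessor queries in constant worst-case time and updates in constant amortized time. A set of at most $w^{1/4}$ words can be kept in a single \emph{fusion node}, for which the updates also take constant worst-case time.
\end{lemma}

We also fix any ephemeral predecessor structure that takes $\Oh(P(N))$ time per query and $\Oh(P(N))$ expected amortized time per insertion on at most $N$ keys. We assume that $P\geq1$ is nondecreasing, $P(2N)=\Oh(P(N))$ and $P(N)=\Oh(w)$. By keeping its memory in a hash table, we can ensure that its size is bounded by the time spent on insertions. Our query bounds will be worst-case if the query bound of this structure is, and expected otherwise.

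Finally we need weight-balanced B-trees~\cite{AV} of a fixed height $L$ with at most $w^L$ leaves. The leaves are at level $0$, the root is at level $L$, and the \emph{weight} of a node is the number of leaves under it. We start with a path ending in a single leaf. One or two new leaves at a time are inserted immediately after an existing leaf, as its siblings. Then, going bottom-up, each level $h$ node of weight exceeding $2w^h$ is \emph{split}: we replace it with two new nodes, dividing its sequence of children at the boundary closest to half of the weight. The root is never split.

\begin{lemma}\label{lemma:balanced}
Every node has fewer than $5w$ children. Inserting $m$ leaves causes $\Oh(m/w^h)$ splits at level $h$. The tree can be maintained in $\Oh((m+1)L)$ total time, with every leaf storing an array of its ancestors.
\end{lemma}

\begin{proof}
A node being split at level $h$ has weight $2w^h+1$ or $2w^h+2$, and its children have weights at most $2w^{h-1}$. Hence both new nodes have weights between $w^h/2$ and $3w^h/2$. So a level $h$ node with a sibling has weight at least $w^h/2$, which bounds the degree by $4w+4$. Also, a node receives at least $w^h/2$ new leaves before it is split, which bounds the number of splits. A split takes $\Oh(w^h)$ time, including the changes to the arrays.
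\qed
\end{proof}

\section{New algorithm}
\label{section:algorithm}

In this section we are given in advance a bound $N$ on the number of updates, with $\log N=\Oh(w)$. We add the sentinels $-1$ and $U$ to every set. A \emph{gap} of a set is a pair of its consecutive elements. If an update inserts or deletes $k$, let $k^-<k<k^+$ be the neighbours of $k$. The two sets joined by this update have the same gaps, except that one has $(k^-,k^+)$ where the other has $(k^-,k)$ and $(k,k^+)$.

We maintain two weight-balanced B-trees $X$ and $Y$, both of height $L=\lceil\log_w(6N+1)\rceil$.

The leaves of $X$ form an Euler tour of the version tree. When $v$ is created as a child of $u$, we insert a leaf for $v$ and then another leaf for $u$ immediately after the first leaf of $u$. Both new leaves \emph{carry} the new update. Thus every leaf except the very first carries the update that joins its version with the version of the previous leaf. For a node $a$ of $X$, the versions that occur under $a$ form a connected subtree, and we call their sets the \emph{sets of $a$}. The edges of this subtree are the updates \emph{inside} $a$. They are exactly the updates carried by the leaves of $a$ other than its first leaf. Let $S(a)$ be the set of the first leaf of $a$.

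The leaves of $Y$ have nondecreasing values, and initially there is one leaf with value $-1$. For each new leaf of $X$ we insert three leaves into $Y$, with values $k^-$, $k$ and $k^+$, and link them with that leaf of $X$. A linked pair of leaves is called a \emph{point}. The ephemeral predecessor structure stores the distinct values. Together with a hash table it lets us find the last leaf of $Y$ with value at most $q$ in $\Oh(P(N))$ time. For a node $b$ of $Y$, let $\lo(b)$ be the value of its first leaf and $\hi(b)$ the value of the first leaf to the right of $b$, or $\infty$ if there is none. Let $K(b)$ be the open interval $(\lo(b),\hi(b))$. Observe that if $k\in K(b)$, then all leaves with value $k$ are under $b$.

We say that a key $r$ is \emph{disturbed} at $a$ if some update inside $a$ has $r\in\{k^-,k\}$.

\begin{lemma}\label{lemma:disturbed}
Let $(r,r')$ be a gap of some set of $a$. It is a gap of all sets of $a$ if and only if $r$ is not disturbed at $a$. If it is not a gap of all of them, then some update inside $a$ has $\{r,r'\}\subseteq\{k^-,k,k^+\}$.
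\end{lemma}

\begin{proof}
If an update has $k=r$, then one of its two sets does not contain $r$. If it has $k^-=r$, then $r$ has different successors in its two sets. In both cases $(r,r')$ is not a gap of both sets. Conversely, suppose that $(r,r')$ is not a gap of all sets of $a$. By connectivity, some update inside $a$ joins a set that has this gap with a set that does not. Then $(r,r')$ is one of $(k^-,k^+)$, $(k^-,k)$ and $(k,k^+)$.
\qed
\end{proof}

A \emph{box} is a pair $(a,b)$ of a node of $X$ and a node of $Y$. It is \emph{occupied} if it contains a point, meaning that one leaf of the point is under $a$ and the other is under $b$. It is \emph{crossed} if some key in $K(b)$ belongs to all sets of $a$. We store two hash tables.
\begin{enumerate}
\item The first contains all pairs $(a,r)$ such that $r$ is disturbed at $a$.
\item The second contains all occupied boxes $(a,b)$ formed by two inner nodes, each with a \emph{table}. For every child $a'$ of $a$ and every child $b'$ of $b$, the table records whether $(a',b')$ is crossed, and stores the largest element of $S(a')$ that is at most $\lo(b')$.
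\end{enumerate}
Every node knows its position among its siblings, so an entry of a table can be accessed in constant time.

\begin{lemma}\label{lemma:maintenance}
All of the above can be maintained under $m\leq N$ updates in $\Oh(L+mw^6)$ expected time and space.
\end{lemma}

\begin{proof}
We keep each $S_v$ in a balanced search tree with subtree sizes, using path copying. This also gives us $k^-$ and $k^+$. For each node $a$ of $X$ we keep another such tree, storing the set $T(a)$ of those keys of $S(a)$ that are inserted or deleted by an update inside $a$. A key of $S(a)$ belongs to all sets of $a$ exactly when it is not in $T(a)$. Hence $(a,b)$ is crossed if and only if
$$|S(a)\cap K(b)|>|T(a)\cap K(b)|.$$
So we can compute any entry in $\Oh(\log N)=\Oh(w)$ time, and a whole table in $\Oh(w^3)$ time. We call this \emph{refreshing} the box.

To process an update we insert the new leaves into both trees. For each ancestor $a$ of the two new leaves of $X$, we add at most one key to $T(a)$ and at most two disturbed keys. For a node created by a split we compute this information by scanning its leaves. By Lemma~\ref{lemma:balanced}, all this takes $\Oh(mLw)$ time in total. When both trees have their new shape, we refresh
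\begin{enumerate}
\item all boxes of inner nodes that contain a new point, and
\item all occupied boxes of inner nodes in which one of the nodes is new or has a changed list of children.
\end{enumerate}
Boxes not yet in the hash table are added to it. Identifiers of nodes are never reused, so the data of a node that has been split can stay where it is.

Consider an occupied box $(a,b)$ that is not refreshed. It was occupied before the update, and its nodes have the same children as before. Take children $a'$ of $a$ and $b'$ of $b$. A new leaf is always placed right after a sibling, so the first leaf of a node never changes, and neither does the first leaf to the right of an inner node. If $b'$ is a leaf, then $\hi(b')$ changes only when $b$ gets a new child. Hence $S(a')$ and $K(b')$ are unchanged. The entry for $(a',b')$ could then change only if the new update is inside $a'$ and its key $k$ belongs to $K(b')$. But in that case $(a,b)$ would contain a new point with value $k$. So all tables are correct.

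It remains to count. An update creates six points, and each lies in $L^2$ boxes of inner nodes. By Lemma~\ref{lemma:balanced}, a level $h$ node is created or has its children changed $\Oh(m/w^{h-1})$ times in total. Such a node has $\Oh(w^h)$ points under it. By scanning them and listing their ancestors in the other tree, we enumerate its occupied boxes with $\Oh(w^hL)$ refreshes. Summing over $h$ we get $\Oh(mwL^2)$ refreshes. As $L=\Oh(w)$, they take $\Oh(mw^6)$ time. The space is bounded by the time.
\qed
\end{proof}

Now fix a query $(v,q)$ with $-1\leq q<U$, and assume that at least one update has been made, as otherwise the answer is $-1$. Let $(p,p^+)$ be the gap of $S_v$ with $p\leq q<p^+$, so $p$ is the answer. Let $a_0,a_1,\ldots,a_L$ be the path from the first leaf of $v$ to the root of $X$. Let $b_0,b_1,\ldots,b_L$ be the path from the last leaf with value at most $q$ to the root of $Y$. Then
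\begin{equation}\label{eq:inside}
\lo(b_j)\leq q<\hi(b_j)\qquad\text{for all } j.
\end{equation}
We define two numbers that are not known to the algorithm:
\begin{align*}
i^*&=\max\{i : (p,p^+)\text{ is a gap of all sets of }a_i\},\\
j^*&=\max\{j : K(b_j)\cap S_v=\emptyset\}.
\end{align*}
The sets of $a_i$ and the intervals $K(b_j)$ only grow along the paths, so the two conditions hold exactly for $i\leq i^*$ and $j\leq j^*$. The only set of $a_0$ is $S_v$. Every element of $S_v$ is the value of a leaf, and no such value lies in $K(b_0)$. Hence $i^*,j^*\geq0$. The first update destroys the only gap of the initial set, and $U\in K(b_L)$. Hence $i^*,j^*<L$. Finally, by~\eqref{eq:inside}, for $j>j^*$ the interval $K(b_j)$ contains $p$ or $p^+$.

\begin{lemma}\label{lemma:probe}
Given $i,j\in\{0,\ldots,L-1\}$, in constant time we can either find $p$ or output a true statement among the following three:
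$$\text{\rm(A)}\ \ i^*>i\text{ or }j^*>j,\qquad\quad\text{\rm(B)}\ \ j^*<j,\qquad\quad\text{\rm(C)}\ \ i^*<i.$$
\end{lemma}

\begin{proof}
If the box $(a_{i+1},b_{j+1})$ is not occupied, we output (A). Indeed, suppose that $i^*\leq i$ and $j^*\leq j$. By Lemma~\ref{lemma:disturbed}, some leaf under $a_{i+1}$ is linked with a leaf of value $p$ and with a leaf of value $p^+$. One of these values is in $K(b_{j+1})$, so the corresponding leaf is under $b_{j+1}$ and the box is occupied.

Otherwise we read the entry for $(a_i,b_j)$ in the table of this box. If $(a_i,b_j)$ is crossed, then $K(b_j)$ intersects $S_v$ and we output (B).

So assume that $(a_i,b_j)$ is not crossed. Let $r$ be the stored key, that is, the largest element of $S(a_i)$ not exceeding $\lo(b_j)$. If $r$ is disturbed at $a_i$, we output (C). To see that this is true, suppose that $i\leq i^*$. Then $p$ and $p^+$ belong to all sets of $a_i$, so $p\notin K(b_j)$. By~\eqref{eq:inside} we get $p\leq\lo(b_j)<p^+$. As $(p,p^+)$ is a gap of $S(a_i)$, this means that $r=p$, and by Lemma~\ref{lemma:disturbed} this key is not disturbed.

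In the remaining case $r$ is not disturbed, and we return it. Let $r'>\lo(b_j)$ be its successor in $S(a_i)$. By Lemma~\ref{lemma:disturbed}, $(r,r')$ is a gap of all sets of $a_i$, and in particular of $S_v$. The box is not crossed, so $r'\geq\hi(b_j)$. Now~\eqref{eq:inside} gives $r\leq q<r'$, hence $r=p$.
\qed
\end{proof}

Outcome (A) excludes only a quadrant of the pairs $(i,j)$, so probing at the medians might make little progress. We probe above the medians instead.

\begin{theorem}\label{theorem:slow}
Given $N$, there is a fully persistent predecessor structure with $\Oh(P(N)+\lambda(N))$ query time that handles $m\leq N$ updates in $\Oh(N+mw^6)$ expected time and space.
\end{theorem}

\begin{proof}
We find $a_0$ and $b_0$ in $\Oh(P(N))$ time, and their arrays give us all $a_i$ and $b_j$. We keep a set $Q$ of candidates that contains $(i^*,j^*)$, starting with $Q=\{0,\ldots,L-1\}^2$. Let $i$ be the largest number such that at least $|Q|/3$ candidates have first coordinate at least $i$. Define $j$ in the same way for the second coordinate, and apply Lemma~\ref{lemma:probe} to $(i,j)$.

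Each of (B) and (C) excludes at least $|Q|/3$ candidates, by the choice of $j$ and $i$. By maximality, fewer than $|Q|/3$ candidates have first coordinate larger than $i$, and fewer than $|Q|/3$ have second coordinate larger than $j$. So (A) also excludes at least $|Q|/3$ candidates. Since $Q$ never becomes empty, one of the first $2\log_{3/2}L+1$ probes returns $p$.

The pair to be probed depends only on $L$ and the earlier outcomes. We therefore precompute the whole strategy as a ternary decision tree of depth $\Oh(\log L)$, in $L^{\Oh(1)}=\Oh(N)$ time. Then each step takes constant time, and there are $\Oh(\log L)=\Oh(\lambda(N))$ steps. The updates are handled by Lemma~\ref{lemma:maintenance}.
\qed
\end{proof}

\section{Decreasing the update time}
\label{section:algorithm2}

We will apply Theorem~\ref{theorem:slow} to a sample of about one in $w^6$ keys. The keys between two samples will be searched with a constant number of memory accesses, so we can afford to keep them in a fully persistent array. The array of Dietz~\cite{Dietz} is enough for the $\Oh(\log\log U)$ bound. To be optimal for long words too, we need a faster one. The proof of the next lemma follows his approach with a tree of degree $\Theta(w)$, and labels the children by averaging as in~\cite{Kopelowitz}.

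\begin{lemma}\label{lemma:array}
Given $M$ with $\log M=\Oh(w)$, we can maintain a fully persistent array with $\Oh(w)$-bit addresses and values, initially filled with zeros, so that a read takes $\Oh(\lambda(M))$ worst-case time, and $m\leq M$ writes take $\Oh(m\lambda(M)+\log M)$ expected time and $\Oh(m+\log M)$ space.
\end{lemma}

\begin{proof}
We keep a list of \emph{entries} that supports order comparisons, starting with one entry for the initial version. When a write to address $\alpha$ creates version $v$ from $u$, we insert two entries with address $\alpha$ right after the entry of $u$. The first is the entry of $v$ and holds the new value. The second holds the value of $\alpha$ in $u$. By induction, the value of $\alpha$ in any version is held by the last entry with address $\alpha$ at or before the entry of that version, and is zero if there is no such entry.

Let $L=\lceil\log_w(2M+1)\rceil$. The entries with a given address are divided into \emph{groups} of at most $2L$ consecutive entries. Each group is kept in a balanced search tree that uses the order comparisons. The groups of one address form a doubly linked list, and a hash table points to the first of them. A new entry joins the group of the preceding entry with the same address, or the first group if there is none. When a group gets too large we halve it, and the first entry of the second half becomes a \emph{leader}. So every group except the first begins with a leader, and there are $\Oh(m/L)$ leaders. To read or insert at an entry $x$, it suffices to find the last leader with address $\alpha$ at or before $x$, and then spend $\Oh(\log L)$ time in one group.

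The whole list is also divided into \emph{blocks} of at most $2L$ consecutive entries. Every entry points to the first entry of its block, called the \emph{head}. A new entry joins the block of the previous entry. We halve a block when it gets too large, and we cut a block just before a new leader that is not a head yet. Thus all leaders are heads, and in the search for a leader we can replace $x$ with its head. The sum of $\max\{0,|B|-L\}$ over all blocks $B$ grows by at most one with each new entry, drops by $L$ with each halving, and is not increased by the other cuts. So there are $\Oh(1+m/L)$ heads. We can therefore spend $\Oh(L)$ time and space on each head and each leader.

The heads are the leaves of a weight-balanced B-tree of height $L$. The children of every node have increasing integer \emph{labels}. When a node is created, its children get consecutive multiples of $2^{5w}$. A child added later gets the average of the labels of its neighbours, or the previous label plus $2^{5w}$ if it is the last child. When a child is split, the left part inherits its label and the right part counts as added. By Lemma~\ref{lemma:balanced} a node gains fewer than $5w$ children, so the labels are distinct $\Oh(w)$-bit integers.

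For each node $a$ and each address $\alpha$ that has a leader under $a$, a hash table holds a \emph{record}. It stores the first and the last such leader. It also stores, using Lemma~\ref{lemma:fusion}, the labels of those children of $a$ that have a record for $\alpha$, with pointers to these children. A new leader changes $L+1$ records. After a split at level $h$, a scan of the leaves builds the records of the two new nodes and corrects those of their parent in $\Oh(w^h)$ expected amortized time. By Lemma~\ref{lemma:balanced}, this is $\Oh(L)$ per head.

Given a head $x$ and an address $\alpha$, we binary search for the lowest ancestor $a$ of $x$ that has a record for $\alpha$. If there is none, then $\alpha$ has at most one group. If $a=x$, then $x$ is the required leader. Otherwise the child of $a$ above $x$ has no record, and we look for the nearest child to its left that has one. If it exists, we take its last leader. If not, the first leader in the record of $a$ is the first leader with address $\alpha$ after $x$, and we take the group preceding its group. The total time is $\Oh(\log L)=\Oh(\lambda(M))$.
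\qed
\end{proof}

From now on let $\tau(N)=P(N)+\lambda(N)$.

\begin{lemma}\label{lemma:bounded}
Given $N$, there is a fully persistent predecessor structure with $\Oh(\tau(N))$ query time that handles up to $N$ updates in $\Oh(N\tau(N))$ expected time and $\Oh(N)$ expected space.
\end{lemma}

\begin{proof}
Let $\kappa=\lfloor w^{1/4}\rfloor$, and let $d$ be the power of two with $w^{1/8}\leq d<2w^{1/8}$. Every insertion independently draws a \emph{height} $\eta\in\{0,\ldots,48\}$ for its key, with $\Pr[\eta\geq h]=d^{-h}$. The key keeps this height in the descendant versions until it is deleted. Let $R_v^h$ consist of $-1$ and all keys of $S_v$ of height at least $h$. For $h<48$, each $r\in R_v^{h+1}$ owns a level $h$ \emph{run}. It consists of the keys of $R_v^h$ from $r$ up to, but not including, the next key of $R_v^{h+1}$.

The sets $R_v^{48}$ are maintained with Theorem~\ref{theorem:slow}. An update that does not change this set simply copies the pointer to its version from the parent. All runs live in one array from Lemma~\ref{lemma:array}, and $v$ points to a version of this array. The address $(h,r)$ holds the identifier of the level $h$ run owned by $r$, and the $i$-th memory cell of the run with identifier $z$ has address $(z,i)$, in a separate part of the address space. Whenever a run is built from scratch it gets a fresh identifier. A run of at most $\kappa$ keys is stored in a fusion node. A larger run is stored in a fusion tree, which we build from scratch after every change. We never rely on amortization within a run, as one version can be updated many times.

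We allow runs of at most $G+1$ keys, where $G=\Theta(d\log N)=w^{\Oh(1)}$. If an update would create a larger one, we discard everything and replay all updates with fresh random bits. By Lemma~\ref{lemma:fusion}, a run can be searched with $\Oh(1)$ accesses to the array, and can be listed or built with a number of accesses linear in its size. One attempt thus makes at most $M=\Oh(NG)$ writes, and $\lambda(M)=\Oh(\lambda(N))$.

To answer a query we find the predecessor $r$ of $q$ in $R_v^{48}$. The predecessor in $R_v^{47}$ lies in the level $47$ run owned by $r$, and continuing in this way we reach $R_v^0$. The time is $\Oh(\tau(N))$.

To insert or delete $k$ in version $u$, we first run the queries for $k$ and $k-1$. They locate the relevant runs and, for a deletion, reveal the height $\eta$ of $k$. On each level $h<\eta$ an insertion cuts one run in two, with $k$ owning the second part, and a deletion merges two runs and drops $k$. We build the resulting runs from scratch. If $\eta<48$, we then insert $k$ into or delete it from one level $\eta$ run. If $\eta=48$, we update the structure of Theorem~\ref{theorem:slow} instead.

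The sequence of operations determines which insertion gave each key of $S_u\cup\{k\}$ its height, and these insertions are distinct. So the heights are independent. In particular $\eta=48$ holds with probability $d^{-48}\leq w^{-6}$, and the structure of Theorem~\ref{theorem:slow} takes $\Oh(N)$ expected time and space for all its updates.

Next we count the accesses to the array made by one update on level $h$. Let $Z$ be the number of keys of $R_u^h\setminus\{k\}$ lying strictly between the nearest keys of $R_u^{h+1}\setminus\{k\}$ on the two sides of $k$ (or $U$, if there is none on the right). Every run involved has at most $Z+2$ keys, and $Z$ is independent of $\eta$. Given $R_u^h$, each of its keys other than $-1$ belongs to $R_u^{h+1}$ independently with probability $1/d$. If $Z\geq z$, then at least $z/2$ of the counted keys are on one side of $k$, so
$$\Pr[Z\geq z]\leq2e^{-z/(2d)}.$$
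We make $\Oh(Z+2)$ accesses if $\eta>h$ or $Z+2>\kappa$, and $\Oh(1)$ accesses otherwise. The first event has probability at most $1/d$ and $\mathbb{E}[Z]=\Oh(d)$, so it contributes $\Oh(1)$ in expectation. The second contributes $\Oh((\kappa+d)e^{-\kappa/(2d)})$, which is $\Oh(1)$ because $\kappa/d=\Omega(w^{1/8})$. Hence an update makes $\Oh(1)$ accesses in expectation. By Lemma~\ref{lemma:array}, one attempt takes $\Oh(N\tau(N))$ expected time and $\Oh(N)$ expected space.

An attempt fails only if, for some $v$ and $h$, there are $G$ consecutive keys of $R_v^h$ outside $R_v^{h+1}$. This has probability at most $48(N+1)Ne^{-G/d}$, which is at most $1/2$ for a suitable constant in $G$. The attempts are independent, so the restarts at most double the expected bounds.
\qed
\end{proof}

It remains to remove the bound $N$, and to make the time depend on the accessed set only. We do this by cutting the version tree into parts in which all sets have roughly the same size.

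\begin{theorem}\label{theorem:main}
There is a fully persistent predecessor structure that takes $\Oh(n)$ expected space after $n$ updates. On a version with $s$ keys, a query takes $\Oh(P(s)+\lambda(s))$ time and an update takes $\Oh(P(s)+\lambda(s))$ expected amortized time.
\end{theorem}

\begin{proof}
Let $\mu(v)=|S_v|+100$. We partition the edges of the version tree into connected \emph{parts}, which may share vertices. Initially there is one part, consisting of the root and no edges. A part with topmost vertex $r$ has at most $\lfloor\mu(r)/10\rfloor$ edges, so each of its vertices $v$ satisfies $0.9\mu(r)\leq\mu(v)\leq1.1\mu(r)$. The part has its own instance of Lemma~\ref{lemma:bounded} with $N=2\mu(r)$. In this instance we first insert the keys of $S_r$ one by one, and then perform the updates of the part. Every version points to one part containing it and to its copy in the instance of that part. Queries are answered there, which gives the claimed query time. A new edge joins the part to which its upper endpoint points.

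When a part reaches $e=\lfloor\mu(r)/10\rfloor\geq10$ edges, we divide it into two parts with at most $3e/4$ edges each. To this end take a centroid vertex, so that each branch at this vertex has at most $(e+1)/2\leq3e/4$ edges. If some branch has at least $e/4$ edges, it becomes the first part. Otherwise we collect branches until they have at least $e/4$ edges, and hence fewer than $e/2$. The remaining branches form the second part. We list the sets of the two topmost vertices by querying the old instance, build two new instances, and redirect the pointers.

If $r'$ is the topmost vertex of a new part, the number of edges that this part must receive before it is divided is at least
$$\left\lfloor\frac{\mu(r')}{10}\right\rfloor-\frac{3e}{4}\;\geq\;0.09\mu(r)-1-0.075\mu(r)\;\geq\;\frac{\mu(r)}{200}\;\geq\;\frac{\mu(r')}{220}.$$
So every part that is divided, including the initial one, has received $\Omega(\mu(r))$ new edges since it was created. We charge them for the division and for all updates ever made in the two new instances. By Lemma~\ref{lemma:bounded}, this is $\Oh(\mu(r)\tau(\mu(r)))$ expected time and $\Oh(\mu(r))$ expected space. Each update is charged once, and the version to which it was applied has $s+100=\Theta(\mu(r))$. It therefore pays $\Oh(\tau(s))$ time and $\Oh(1)$ space. The initial instance has constant size.
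\qed
\end{proof}

A y-fast trie~\cite{Willard} with the hash tables of~\cite{DKM} has $P(N)=\log\log U$, with worst-case queries. Since $s\leq U$, we also have $\lambda(s)\leq\log\log U$.

\begin{corollary}
Fully persistent predecessor search can be solved with $\Oh(\log\log U)$ worst-case query time, $\Oh(\log\log U)$ expected amortized update time and $\Oh(n)$ expected space.
\end{corollary}

\section{Lower bound}
\label{section:lower bound}

We now check that the term $\lambda(s)$ in Theorem~\ref{theorem:main} costs nothing. Write $\beta=\log\frac{\ell}{\log w}$ and
$$t(s)=\max\left\{1,\ \min\left\{\frac{\log s}{\log w},\ \ \beta,\ \ \frac{\beta}{\log(\beta/\lambda(s))}\right\}\right\}.$$
P\u{a}tra\c{s}cu and Thorup~\cite{PT14}, building on~\cite{PT06,PT07}, show that the optimal expected time per operation for ephemeral dynamic predecessor search on $s$ keys is given by this formula, with the middle term $\beta$ replaced by $\log\frac{\log(U-s)}{\log w}$. So their structure always takes $\Oh(t(s))$ time, and for $s\leq U/2$ the optimum is $\Theta(t(s))$. In this range the lower bound comes from the static problem, by building a structure with $s$ insertions, so it also applies to amortized updates. A fully persistent structure can be used as an ephemeral one, and hence it is subject to the same bound.

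We can thus use Theorem~\ref{theorem:main} with $P=t$. Recall that with our convention $\log x\leq\max\{1,x\}$. This gives $\lambda(s)\leq\max\{1,\frac{\log s}{\log w}\}$. From $s\leq2^\ell$ we get $\lambda(s)\leq\beta$. Then $\log(\beta/\lambda(s))\leq\beta/\lambda(s)$, so the third term is at least $\lambda(s)$ as well. Therefore $\lambda(s)\leq t(s)$, and we obtain the following.

\begin{theorem}
Fully persistent predecessor search can be solved in linear expected space so that a query on a version with $s$ keys takes $\Oh(t(s))$ expected time and an update takes $\Oh(t(s))$ expected amortized time. For all $w$, $\ell$ and $s\leq U/2$, this bound on the slower of the two operations is optimal.
\end{theorem}

\section{Conclusions}

We showed that, with randomization and amortization, full persistence does not change the complexity of predecessor search on sets that fill at most half of the universe. We leave two questions open:

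\begin{enumerate}
\item can the update bound be made worst-case, at least with high probability? Our splits, restarts and divisions all rebuild large pieces of the structure at once.
\item what happens for sets that are almost full? If $U-s$ is very small, the ephemeral bound of~\cite{PT14} drops below $t(s)$, and our structure does not take advantage of this.
\end{enumerate}

\end{document}
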